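\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defin}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\BMO}{\mathrm{BMO}^{-1}}
\newcommand{\andf}{\quad\hbox{and}\quad}
\newcommand{\with}{\quad\hbox{with}\quad}

\begin{document}
\title[Density-dependent Navier--Stokes equations in tent spaces]{A short proof of global existence for the density-dependent Navier--Stokes equations in critical tent spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

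\begin{abstract}
We give a short, self-contained proof of a theorem of R. Danchin and I. Vasilyev: the inhomogeneous incompressible Navier--Stokes equations in $\R^3$ have a global solution if the initial density is uniformly close to $1$ and the initial velocity is small in the critical space $U_\alpha$, $0<\alpha\leqslant1/2$. Maximal regularity in tent spaces is deduced from Hardy's inequalities, the convection term is bounded by Sobolev's inequality on balls, and the solution is obtained directly as a fixed point.
\end{abstract}
\maketitle

\section*{Introduction}

A viscous incompressible fluid with variable density $\rho$, velocity $u$ and pressure $P$ obeys the system
\begin{equation}\label{ins}
\begin{cases}
\partial_t(\rho u)+\div(\rho u\otimes u)-\Delta u+\nabla P=0,\\
\partial_t\rho+\div(\rho u)=0,\\
\div u=0
\end{cases}
\qquad\hbox{in }\ Q:=\R^3\times(0,\infty).
\end{equation}
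We study the Cauchy problem for data $(\rho_0,u_0)$ that are close to $(1,0)$ in a \emph{critical} norm, that is, a norm preserved by the symmetries
\begin{equation}\label{scaling}
(\rho,u,P)(x,t)\mapsto(\rho,ru,r^2P)(x_0+rx,r^2t),\qquad x_0\in\R^3,\quad r>0.
\end{equation}

For constant density, global solutions with small critical data go back to H. Fujita and T. Kato \cite{FK}. H. Koch and D. Tataru \cite{KT} reached the space $\BMO$, and P. Auscher and D. Frey \cite{AF} gave another proof of their theorem, based on tent spaces.

For variable density, the known global results for small critical velocities include the following settings:
\begin{itemize}
\item Besov spaces, with a density in a critical Besov or multiplier space \cite{D,DM};
\item Besov spaces, with a density that is only bounded \cite{HPZ,Z};
\item $L^2\cap\BMO$, with a $C^2$ density and a smallness threshold that depends on $\|u_0\|_{L^2}$ and $\|\rho_0\|_{C^2}$ \cite{HNSWZZ}.
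\end{itemize}
In \cite{DV}, R. Danchin and I. Vasilyev treated bounded densities close to $1$ and velocities in spaces $U_\alpha$ modelled on $\BMO$. Theirs is the only proof of that result known to us. It estimates the Riesz transforms, the maximal regularity operator, and the gradient and Besov norm of the Duhamel term by separate decompositions into annuli. The convection term is handled by localized paraproduct estimates. The solution is then built by smoothing the data, invoking a local existence theorem in $H^1$, and ruling out blow-up.

Our purpose is to prove the same theorem without any of these steps. No lemma of \cite{DV}, no singular integral theory and no previous existence result for \eqref{ins} will be used.

\section{The main result}

We begin with the spaces of \cite{DV}, in dimension three. From now on $\alpha\in(0,1/2]$ is fixed. So is a function $\Psi\in\cS(\R^3)$ of mean zero whose Fourier transform does not vanish on $\{1/2<|\xi|<2\}$, and we write $\Psi_s:=s^{-3}\Psi(\cdot/s)$.

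\begin{defin}
The space $U_\alpha$ is the completion of $\cS(\R^3)$ for the norm given by
$$\|a\|_{U_\alpha}^2:=\sup_{x_0\in\R^3,\,r>0}r^{2\alpha-1}\int_0^r\!\!\int_{B(x_0,r)}|\Psi_s*a|^2\,s^{-1-2\alpha}\,dx\,ds.$$
Its elements are realized as tempered distributions such that $e^{t\Delta}a\to0$ in $\cS'$ as $t\to\infty$.
\end{defin}

For scalar or vector valued functions on $Q$, put
\begin{align*}
\|f\|_T^2&:=\sup_{x_0\in\R^3,\,r>0}r^{2\alpha-1}\int_0^{r^2}\!\!\int_{B(x_0,r)}|f|^2\,t^{1-\alpha}\,dx\,dt,\\
\|u\|_X&:=\sup_{x_0\in\R^3,\,0<t<r^2}r^{-1/2}\|u(t)\|_{L^2(B(x_0,r))}.
\end{align*}
The tent space $T$ is denoted by $T^{\infty,2}(t^{1-\alpha}dydt)$ in \cite{DV}. The norm of the other tent space used there, $\mathbf T^{\infty,2}(t^{-\alpha}dydt)$, is exactly $\|t^{-1/2}f\|_T$.

\begin{defin}
The space $E_\alpha$ consists of the divergence-free vector fields $u$ on $Q$ for which
$$\|u\|_{E_\alpha}:=\|u\|_X+\|u\|_{L^\infty(\R_+;\dot B^{-1}_{\infty,\infty})}+\|(\partial_tu,\nabla^2u,t^{-1/2}\nabla u)\|_T<\infty.$$
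\end{defin}

We equip $\dot B^{-1}_{\infty,\infty}$ with the norm $\sup_{s>0}\sqrt s\,\|e^{s\Delta}a\|_{L^\infty}$, see \cite[Thm. 2.34]{BCD}.

Let $\overline Q:=\R^3\times[0,\infty)$. A \emph{distributional solution} of \eqref{ins} with data $(\rho_0,u_0)$ is a triple $(\rho,u,P)$ with $\div u=0$ such that, for all $\psi\in C_c^\infty(\overline Q)$ and $\varphi\in C_c^\infty(\overline Q;\R^3)$,
\begin{gather}
\iint_Q\rho\,(\partial_t\psi+u\cdot\nabla\psi)+\int_{\R^3}\rho_0\,\psi(\cdot,0)=0,\label{mass}\\
\iint_Q\Bigl(\rho u\cdot(\partial_t\varphi+u\cdot\nabla\varphi)+u\cdot\Delta\varphi+P\div\varphi\Bigr)+\int_{\R^3}\rho_0u_0\cdot\varphi(\cdot,0)=0.\label{momentum}
\end{gather}

We shall prove the following statement, which is Theorem 1 of \cite{DV}.

\begin{theorem}\label{main}
Let $\alpha\in(0,1/2]$. There are $\varepsilon_0,C>0$ with the following property. If $u_0\in U_\alpha$ is divergence-free and
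$$\|u_0\|_{U_\alpha}+\|\rho_0-1\|_{L^\infty(\R^3)}\leqslant\varepsilon_0,$$
then \eqref{ins} has a global distributional solution $(\rho,u,P)$ with data $(\rho_0,u_0)$ such that
$$\|u\|_{E_\alpha}+\|\nabla P\|_T\leqslant C\|u_0\|_{U_\alpha}\andf\|\rho-1\|_{L^\infty(Q)}\leqslant\|\rho_0-1\|_{L^\infty(\R^3)}.$$
Moreover, $u\in C([0,\infty);L^2_{loc})$ and $u(0)=u_0$.
\end{theorem}

We write $A\lesssim B$ if $A\leqslant CB$ with $C$ depending only on $\alpha$ and $\Psi$, and $A\asymp B$ if also $B\lesssim A$. The norm of $U_\alpha$ enters the proof only through the inequality
\begin{equation}\label{data}
\|\Delta e^{t\Delta}u_0\|_T\lesssim\|u_0\|_{U_\alpha}.
\end{equation}
For the basic choice $\Psi_s=s\partial_s(\Phi_{s^2})$ of \cite{DV}, where $\Phi_t$ is the heat kernel, the substitution $t=s^2$ shows that $\|u_0\|_{U_\alpha}=\sqrt2\,\|\Delta e^{t\Delta}u_0\|_T$. Other choices of $\Psi$ are covered in the Appendix.

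\begin{rem}
The proof applies to every divergence-free $u_0\in\cS'$ such that $\|\Delta e^{t\Delta}u_0\|_T$ is small and $e^{t\Delta}u_0\to0$ in $\cS'$ as $t\to\infty$. It does not matter whether $u_0$ is a limit of Schwartz functions. As in \cite{DV}, uniqueness is not claimed.
\end{rem}

Let us outline the argument. We work in the space $W$ of divergence-free vector fields $u\in C([0,\infty);L^2_{loc})$ such that
$$\|u\|_W:=\|u\|_X+\|\partial_tu\|_T+\|\Delta u\|_T<\infty.$$
This norm is invariant under \eqref{scaling}. There are three observations.
\begin{enumerate}
\item[1.] The norm of $T$ is equivalent to a supremum of Hilbert norms with weights $(r^2+|x-x_0|^2)^{-1}$. On the Fourier side, the dual norms are $H^1$ norms. Hardy's inequality then reduces the Stokes system, pressure included, to the equation $y'+\lambda y=g$.
\item[2.] The norm of $W$ controls that of $E_\alpha$, and also the $L^3$ norm of $u(t)$ on balls of radius $\sqrt t$. This is a local fact that involves no equation. The estimate of $u\cdot\nabla u$ follows from the H\"older and Sobolev inequalities on these balls.
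\item[3.] For a given $u$, the densities satisfying \eqref{mass} form a convex set, and the momentum equation is affine in $\rho$. Hence Kakutani's fixed point theorem applies, on the whole time interval and with the given data.
\end{enumerate}
The first two points are the subject of Section \ref{s:key}, and the third one of Section \ref{s:existence}.

Several ingredients are borrowed. From \cite{DV} we keep the functional setting, the treatment of $(1-\rho)\partial_tu$ as a source term (see also \cite{DM}), and the way of bounding the $X$ norm by integrating $\partial_tu$ in time. Deducing Morrey-type bounds from weighted ones is an idea found in F. Chiarenza and M. Frasca \cite{CF}. Weights like ours were used for the Navier--Stokes equations by P. G. Fern\'andez-Dalgo and P. G. Lemari\'e-Rieusset \cite{FL}. Handling a power weight in time by Hardy's inequality is classical in maximal regularity, see J. Pr\"uss and G. Simonett \cite{PS}.

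\section{The key inequalities}\label{s:key}

We first treat the linear problem, and then the convection term. We shall often use the following consequence of the Cauchy--Schwarz inequality:
\begin{equation}\label{CS}
\int_0^{r^2}\|f(t)\|_{L^2(B(x_0,r))}\,dt\leqslant\Bigl(\int_0^{r^2}t^{\alpha-1}dt\Bigr)^{1/2}r^{1/2-\alpha}\|f\|_T=\alpha^{-1/2}r^{1/2}\|f\|_T.
\end{equation}

\subsection{Fourier multipliers in tent spaces}

We claim that
\begin{equation}\label{weights}
\|f\|_T\asymp\sup_{x_0,r}\,r^{\alpha+1/2}[f]_{x_0,r}\with[f]_{x_0,r}^2:=\int_0^{r^2}\!\!\int_{\R^3}\frac{|f|^2\,t^{1-\alpha}}{r^2+|x-x_0|^2}\,dx\,dt.
\end{equation}
The bound $\lesssim$ follows by restricting the integral to $B(x_0,r)$. Conversely, we have $(r^2+|x-x_0|^2)^{-1}\leqslant2\int_r^\infty\mathbf 1_{B(x_0,R)}(x)R^{-3}dR$, so that
$$[f]_{x_0,r}^2\leqslant2\|f\|_T^2\int_r^\infty R^{-2-2\alpha}\,dR\leqslant2r^{-1-2\alpha}\|f\|_T^2.$$

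The next lemma is an elementary case of the weighted multiplier theorems, for which see \cite{FHL}.

\begin{lemma}\label{l:mult}
Let $\cH$ be a separable Hilbert space, and let $m\in C^1(\R^3\setminus\{0\};\mathcal L(\cH))$ satisfy $\|m(\xi)\|+|\xi|\,\|\nabla m(\xi)\|\leqslant M$. Then, for all $f\in L^2(\R^3;\cH)$, $x_0\in\R^3$ and $r>0$,
$$\int_{\R^3}\frac{\|m(D)f(x)\|_\cH^2}{r^2+|x-x_0|^2}\,dx\lesssim M^2\int_{\R^3}\frac{\|f(x)\|_\cH^2}{r^2+|x-x_0|^2}\,dx.$$
\end{lemma}

\begin{proof}
We may take $x_0=0$. By duality, it suffices to bound $m^*(D)$ on $L^2((r^2+|x|^2)dx;\cH)$. By Plancherel's theorem, this means that
$$r^2\|m^*\phi\|_{L^2}^2+\|\nabla(m^*\phi)\|_{L^2}^2\lesssim M^2\bigl(r^2\|\phi\|_{L^2}^2+\|\nabla\phi\|_{L^2}^2\bigr),\qquad\phi\in H^1(\R^3;\cH).$$
By density, we may assume that $\phi$ vanishes near the origin. Then the Leibniz rule and Hardy's inequality $\|\phi/|\xi|\|_{L^2}\leqslant2\|\nabla\phi\|_{L^2}$ give
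$$\|\nabla(m^*\phi)\|_{L^2}\lesssim M\|\nabla\phi\|_{L^2}+M\|\phi/|\xi|\|_{L^2}\lesssim M\|\nabla\phi\|_{L^2},$$
while $\|m^*\phi\|_{L^2}\leqslant M\|\phi\|_{L^2}$.
\end{proof}

\subsection{The free solution of the heat equation}

\begin{lemma}\label{l:free}
Let $u_0\in\cS'$ and $u_L(t):=e^{t\Delta}u_0$. Assume that $\eta:=\|\Delta u_L\|_T$ is finite and that $u_L(t)\to0$ in $\cS'$ as $t\to\infty$. Then $u_L\in C([0,\infty);L^2_{loc})$ and
$$\sup_{t>0}\sqrt t\,\|u_L(t)\|_{L^\infty}+\|u_L\|_X\lesssim\eta.$$
In particular, if $u_0$ is a divergence-free vector field, then $u_L\in W$ and $\|u_L\|_W\lesssim\eta$.
\end{lemma}

\begin{proof}
The function $F:=\partial_tu_L=\Delta u_L$ solves the heat equation. The interior estimate for such functions \cite[\S2.3.3]{Evans} gives
$$|F(x,t)|^2\lesssim t^{-5/2}\int_{t/2}^t\int_{B(x,\sqrt t)}|F|^2\,dy\,ds\lesssim t^{-5/2}\,t^{\alpha-1}\,t^{1/2-\alpha}\eta^2=t^{-3}\eta^2.$$
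Integrating $F$ from $t$ to $\infty$, we get $\|u_L(t)\|_{L^\infty}\lesssim t^{-1/2}\eta$. For $0<t<r^2$ and $B=B(x_0,r)$, it follows from \eqref{CS} that
$$\|u_L(t)\|_{L^2(B)}\leqslant\|u_L(r^2)\|_{L^2(B)}+\int_0^{r^2}\|F(s)\|_{L^2(B)}\,ds\lesssim r^{1/2}\eta.$$
As the last integral is finite, $u_L(t)$ has a limit in $L^2(B)$ as $t\to0$, and this limit must be $u_0$.
\end{proof}

\subsection{The Duhamel term}

Maximal regularity in tent spaces is obtained in \cite{AMP} and \cite{DV} from off-diagonal estimates. Here it follows from Lemma \ref{l:mult}.

\begin{lemma}\label{l:stokes}
There is a linear map $S$ from the vector fields in $T$ to $W$ such that $v=Sf$ satisfies
$$\partial_tv-\Delta v+\nabla P=f,\qquad v(0)=0,\qquad\|v\|_W+\|\nabla P\|_T\lesssim\|f\|_T$$
for some $P\in L^1_{loc}(\overline Q)$. If $(f_k)$ is bounded in $T$ and $f_k\to0$ in $\cD'(Q)$, then $Sf_k\to0$ in $\cD'(Q)$.
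\end{lemma}

\begin{proof}
Fix $r>0$ and let $\cH:=L^2((0,r^2),t^{1-\alpha}dt;\mathbb C^3)$, which is contained in $L^1(0,r^2)$. For $\lambda>0$ and $g\in\cH$, let $y=J_\lambda g$ be the solution of $y'+\lambda y=g$, $y(0)=0$. Since $|y(t)|\leqslant\int_0^t|g|$, the one-dimensional Hardy inequality yields
\begin{equation}\label{hardy}
\|y/t\|_\cH\leqslant\Bigl\|\frac1t\int_0^t|g|\Bigr\|_\cH\leqslant\frac2\alpha\|g\|_\cH.
\end{equation}
Let $\beta:=(1-\alpha)/2$. The function $z:=t^\beta y$ solves $z'+\lambda z=t^\beta(g+\beta y/t)$ with $z(0)=0$. Hence, by Young's inequality for the convolution with $e^{-\lambda t}\mathbf 1_{t>0}$,
$$\lambda\|y\|_\cH=\lambda\|z\|_{L^2(0,r^2)}\leqslant\|g+\beta y/t\|_\cH\leqslant\alpha^{-1}\|g\|_\cH.$$
So $A_\lambda:=\lambda J_\lambda$ has norm at most $1/\alpha$. The resolvent identity $J_\lambda-J_\mu=(\mu-\lambda)J_\lambda J_\mu$ shows that $\lambda\mapsto A_\lambda$ is $C^1$, with $\lambda\partial_\lambda A_\lambda=A_\lambda-A_\lambda^2$. Therefore both symbols
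$$\PP(\xi):=\mathrm{Id}-\frac{\xi\otimes\xi}{|\xi|^2}\andf m(\xi):=A_{|\xi|^2}\PP(\xi)$$
satisfy the hypothesis of Lemma \ref{l:mult}, with $M$ depending only on $\alpha$.

Suppose first that $f\in T$ has bounded support in $x$, so that $f\in L^2(\R^3;\cH)$ for every $r$. Set $v(t):=\int_0^te^{(t-s)\Delta}\PP f(s)\,ds$. Then
\begin{equation}\label{identities}
v(t)=\int_0^t(\Delta v+\PP f)\,ds,\qquad\div v=0,\qquad\operatorname{curl}(f-\PP f)=0.
\end{equation}
On $(0,r^2)$ we have $\Delta v=-m(D)f$. Thus Lemma \ref{l:mult} gives, for all $x_0$ and $r$,
\begin{equation}\label{maxreg}
r^{-2}[v]_{x_0,r}+[\partial_tv]_{x_0,r}+[\Delta v]_{x_0,r}+[\PP f]_{x_0,r}\lesssim[f]_{x_0,r},
\end{equation}
where the first two terms are controlled by the last two, thanks to \eqref{identities} and \eqref{hardy}.

For a general $f\in T$, the truncations $\mathbf 1_{|x|<j}f$ converge to $f$ for every seminorm $[\,\cdot\,]_{x_0,r}$, by \eqref{weights} and dominated convergence. By \eqref{maxreg}, we can define $\PP f$ and $v=Sf$ as the corresponding limits, and \eqref{identities}, \eqref{maxreg} remain true. Now \eqref{weights} gives $\|(\partial_tv,\Delta v,\PP f)\|_T\lesssim\|f\|_T$. From \eqref{identities} and \eqref{CS} we get $v\in C([0,\infty);L^2_{loc})$, $v(0)=0$ and $\|v\|_X\lesssim\|f\|_T$. The curl-free field $f-\PP f$ is a gradient $\nabla P$. If $P(t)$ is chosen with mean zero on $B(0,1)$, then $P\in L^1_{loc}(\overline Q)$ by Poincar\'e's inequality and \eqref{CS}.

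Finally, a sequence $(f_k)$ as in the statement tends weakly to $0$ in the Hilbert space with norm $[\,\cdot\,]_{0,r}$, for each $r$. By \eqref{maxreg}, so does $(Sf_k)$.
\end{proof}

\subsection{The convection term}

We first recover the norms that were left out of $W$.

\begin{lemma}\label{l:local}
Every $u\in W$ satisfies
$$\|u\|_{E_\alpha}+\sup_{x_0\in\R^3,\,t>0}\|u(t)\|_{L^3(B(x_0,\sqrt t))}\lesssim\|u\|_W.$$
\end{lemma}

\begin{proof}
Assume that $\|u\|_W=1$ and write $B_R:=B(0,R)$. Fix $\chi\in C_c^\infty(B_2)$ equal to $1$ on $B_1$, and let $z:=\chi u$. The interior elliptic estimate $\|z(t)\|_{H^2}\lesssim\|\Delta u(t)\|_{L^2(B_2)}+\|u(t)\|_{L^2(B_2)}$ gives
\begin{equation}\label{H2}
\int_0^1\bigl(\|z\|_{H^2}^2+\|\partial_tz\|_{L^2}^2\bigr)t^{1-\alpha}\,dt\lesssim1.
\end{equation}
Consequently $h(t):=\|z(t)\|_{H^1}^2$ is locally absolutely continuous on $(0,1]$, with $h'=2(\partial_tz,z-\Delta z)_{L^2}$ (see \cite[\S5.9.2]{Evans}), and $\int_0^1(h+|h'|)t^{1-\alpha}dt\lesssim1$. Since $h(t)\leqslant h(1)+\int_t^1|h'|$, we infer that
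\begin{equation}\label{H1}
h(1)\leqslant\int_{1/2}^1(2h+|h'|)\,dt\lesssim1,\qquad(1-\alpha)\int_0^1h\,t^{-\alpha}dt\leqslant h(1)+\int_0^1|h'|\,t^{1-\alpha}dt\lesssim1.
\end{equation}
In particular $\|u(1)\|_{L^3(B_1)}\lesssim1$, by Sobolev's embedding. Applying this bound, \eqref{H2} and \eqref{H1} to all the fields $ru(x_0+rx,r^2t)$, we obtain
$$\|(\nabla^2u,t^{-1/2}\nabla u)\|_T\lesssim1\andf\|u(t)\|_{L^3(B(x_0,\sqrt t))}\lesssim1.$$

Only the Besov norm remains. By H\"older's inequality, $\|u(t)\|_{L^1(B(x,R))}\lesssim R^2$ for all $x$ and $R$: use the $L^3$ bound if $R\leqslant\sqrt t$, and the $X$ bound if $R>\sqrt t$. Hence
\[|e^{s\Delta}u(t)|(x)\lesssim s^{-3/2}\sum_{k\geqslant0}e^{-k^2/4}\|u(t)\|_{L^1(B(x,(k+1)\sqrt s))}\lesssim s^{-1/2}.\qedhere\]
\end{proof}

\begin{lemma}\label{l:conv}
Every $u\in W$ satisfies $\|u\cdot\nabla u\|_T\lesssim\|u\|_W^2$.
\end{lemma}

\begin{proof}
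Let $G:=|\nabla^2u|+t^{-1/2}|\nabla u|$. On a ball $B=B(y,\sqrt t)$, Sobolev's inequality reads $\|\nabla u(t)\|_{L^6(B)}\lesssim\|G(t)\|_{L^2(B)}$. Thus, by Lemma \ref{l:local}, for almost every $t$ and all $y$,
$$\int_B|u\cdot\nabla u|^2\,dx\leqslant\|u(t)\|_{L^3(B)}^2\|\nabla u(t)\|_{L^6(B)}^2\lesssim\|u\|_W^2\int_BG^2\,dx.$$
For $t<r^2$, integrate over $y\in B(x_0,2r)$, use Fubini's theorem and divide by the volume of $B$. This gives
$$\int_{B(x_0,r)}|u\cdot\nabla u|^2\,dx\lesssim\|u\|_W^2\int_{B(x_0,3r)}G^2\,dx.$$
Integrating against $t^{1-\alpha}dt$ on $(0,r^2)$ yields $\|u\cdot\nabla u\|_T\lesssim\|u\|_W\|G\|_T$, and $\|G\|_T\lesssim\|u\|_W$ by Lemma \ref{l:local}.
\end{proof}

\section{The proof of existence}\label{s:existence}

We use Kakutani's theorem in the form due to K. Fan \cite{Fan} and I. Glicksberg \cite{Gl}:

\smallbreak
\emph{Let $K$ be a nonempty compact convex subset of a Hausdorff locally convex space. Let $\Gamma$ assign to each $f\in K$ a nonempty convex set $\Gamma(f)\subset K$. If the graph of $\Gamma$ is closed in $K\times K$, then $f\in\Gamma(f)$ for some $f\in K$.}
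\smallbreak

Let $(\rho_0,u_0)$ be as in Theorem \ref{main}, with $\varepsilon_0\leqslant1$. Set $\delta:=\|\rho_0-1\|_{L^\infty}$ and $\eta:=\|\Delta e^{t\Delta}u_0\|_T$. By \eqref{data}, we have $\delta+\eta\lesssim\varepsilon_0$.

\medbreak\noindent\emph{Step 1: the density.}
For a vector field $u\in L^1_{loc}(\overline Q)$, let $\cR(u)$ be the set of functions $\rho$ that satisfy \eqref{mass} and $\|\rho-1\|_{L^\infty(Q)}\leqslant\delta$. This set is convex. Passing to the limit in \eqref{mass}, we also see that:
\begin{itemize}
\item[$(*)$] if $u_k\to u$ in $L^1_{loc}(\overline Q)$ and $\rho_k\in\cR(u_k)$, then a subsequence of $(\rho_k)$ converges weakly~$*$ in $L^\infty(Q)$ to an element of $\cR(u)$.
\end{itemize}

If $u\in W$, then $\cR(u)$ is nonempty. Indeed, let $u_k$ be mollifications of $u$ in $x$. These fields are continuous and divergence-free. Since $\|u\|_X<\infty$, they are bounded on bounded time intervals, together with their space derivatives. So $u_k$ has a global measure preserving flow $Y_k(t)$, and $\rho_0\circ Y_k(t)^{-1}$ belongs to $\cR(u_k)$. It remains to apply $(*)$.

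Next, let $u\in W$ with $u(0)=u_0$, and let $\rho\in\cR(u)$. By mollification in space and forward in time, \eqref{mass} extends to compactly supported $\psi\in C([0,\infty);L^2)$ with $\partial_t\psi\in L^1(Q)$ and $\nabla\psi\in L^2(Q)$. By \eqref{CS} and Lemma \ref{l:local}, we may thus take $\psi=u\cdot\varphi$ with $\varphi\in C_c^\infty(\overline Q;\R^3)$. We get
\begin{equation}\label{conservative}
\iint_Q\rho\,(\partial_tu+u\cdot\nabla u)\cdot\varphi=-\iint_Q\rho u\cdot(\partial_t\varphi+u\cdot\nabla\varphi)-\int_{\R^3}\rho_0u_0\cdot\varphi(\cdot,0).
\end{equation}

\medbreak\noindent\emph{Step 2: the map.}
Let $K$ be the set of vector fields $f$ with $\|f\|_T\leqslant\eta$. It is convex, bounded and, by Fatou's lemma, closed in the separable Hilbert space $L^2(Q,e^{-|x|-t}t^{1-\alpha}dx\,dt)$. We give $K$ the weak topology of that space. It is then compact and metrizable, and convergence in $K$ implies convergence in $\cD'(Q)$.

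For $f\in K$, set $u_f:=e^{t\Delta}u_0+Sf$ and
$$\Gamma(f):=\bigl\{(1-\rho)\partial_tu_f-\rho\,u_f\cdot\nabla u_f\ :\ \rho\in\cR(u_f)\bigr\}.$$
Lemmas \ref{l:free} and \ref{l:stokes} give $u_f\in W$, $u_f(0)=u_0$ and $\|u_f\|_W\lesssim\eta$. By Step 1, $\Gamma(f)$ is nonempty and convex. By Lemma \ref{l:conv}, each $g\in\Gamma(f)$ satisfies
$$\|g\|_T\lesssim\delta\|u_f\|_W+(1+\delta)\|u_f\|_W^2\lesssim(\delta+\eta)\eta.$$
Hence $\Gamma(f)\subset K$ if $\varepsilon_0$ is small enough.

\medbreak\noindent\emph{Step 3: the graph is closed.}
Let $f_k\to f$ and $g_k\to g$ in $K$, where
$$g_k=\partial_tu_k-\rho_k(\partial_tu_k+u_k\cdot\nabla u_k),\qquad u_k:=u_{f_k},\qquad\rho_k\in\cR(u_k).$$
By Lemma \ref{l:stokes}, $u_k\to u:=u_f$ in $\cD'(Q)$. Let $B$ be a ball and $0<\tau<1$. By Lemma \ref{l:local}, $(u_k)$ is bounded in $H^1(B\times(\tau,1/\tau))$, so it converges in $L^2(B\times(\tau,1/\tau))$ by Rellich's theorem. The $X$ bound gives $\int_0^\tau\!\int_B|u_k-u|^2\leqslant C_B\tau$ for all $k$. Therefore $u_k\to u$ in $L^2_{loc}(\overline Q)$.

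By $(*)$, a subsequence of $(\rho_k)$ converges weakly $*$ to some $\rho\in\cR(u)$. The right-hand side of \eqref{conservative} for $(\rho_k,u_k)$ then converges to the one for $(\rho,u)$, so the left-hand side does too. It follows that $g=\partial_tu-\rho(\partial_tu+u\cdot\nabla u)$, that is, $g\in\Gamma(f)$.

\medbreak\noindent\emph{Step 4: conclusion.}
Kakutani's theorem provides $f\in K$ with $f\in\Gamma(f)$. Let $u:=u_f$, let $\rho\in\cR(u)$ be a corresponding density, and let $P$ be given by Lemma \ref{l:stokes}. Then
$$\partial_tu-\Delta u+\nabla P=f=(1-\rho)\partial_tu-\rho\,u\cdot\nabla u,$$
that is, $\rho(\partial_tu+u\cdot\nabla u)-\Delta u+\nabla P=0$. All the terms are in $L^1_{loc}(\overline Q)$ by \eqref{CS}, and \eqref{conservative} turns this equation into \eqref{momentum}. Equation \eqref{mass} and the bound on $\rho-1$ hold because $\rho\in\cR(u)$. Finally, Lemmas \ref{l:stokes} and \ref{l:local} and \eqref{data} give $\|u\|_{E_\alpha}+\|\nabla P\|_T\lesssim\eta\lesssim\|u_0\|_{U_\alpha}$. Theorem \ref{main} is proved.\qed

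\section{Appendix}

In \cite{DV}, the independence of $U_\alpha$ from $\Psi$ is taken from \cite[Thm. 3.2]{LSUYY}. For completeness, we derive the part that we need from Lemma \ref{l:mult}, by the usual argument with Calder\'on's reproducing formula.

\begin{prop}
For every admissible $\Psi$ and every $a\in U_\alpha$, we have $\|\Delta e^{t\Delta}a\|_T\lesssim\|a\|_{U_\alpha}$.
\end{prop}

\begin{proof}
Let first $a\in\cS$, and set $G(t):=t^{-1}\Psi_{\sqrt t}*a$, so that $\|G\|_T=\sqrt2\,\|a\|_{U_\alpha}$. Choose a radial $\zeta\in C_c^\infty(\{1/2<|\xi|<2\})$ with $\int_0^\infty\zeta(\sqrt\lambda\,\xi)\,d\lambda/\lambda=1$ for $\xi\neq0$. With $\widehat\Psi(\xi):=\int e^{-ix\cdot\xi}\Psi(x)\,dx$, taking Fourier transforms shows that
$$\Delta e^{t\Delta}a=\int_0^\infty m_\lambda(\sqrt{\lambda t}\,D)\,G(\lambda t)\,\frac{d\lambda}\lambda\with m_\lambda(\xi):=-|\xi|^2e^{-|\xi|^2/\lambda}\,\frac{\zeta(\xi)}{\widehat\Psi(\xi)}.$$
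The symbol $m_\lambda$ and all its dilates satisfy the hypothesis of Lemma \ref{l:mult} with $\cH=\mathbb C$ and $M\lesssim\min(1,\lambda^2)$. A change of the time variable gives
$$\|G(\lambda\,\cdot)\|_T^2\leqslant\lambda^{\alpha-2}\max(1,\lambda)^{1/2-\alpha}\|G\|_T^2.$$
Applying Lemma \ref{l:mult} at each time, then \eqref{weights} and Minkowski's inequality, we find
$$\|\Delta e^{t\Delta}a\|_T\lesssim\|G\|_T\Bigl(\int_0^1\lambda^{1+\alpha/2}\,\frac{d\lambda}\lambda+\int_1^\infty\lambda^{-3/4}\,\frac{d\lambda}\lambda\Bigr)\lesssim\|a\|_{U_\alpha}.$$

Now let $(a_k)\subset\cS$ be a Cauchy sequence for $\|\cdot\|_{U_\alpha}$. By the above and Lemma \ref{l:free}, it is Cauchy for the norm $\sup_{x_0,r}r^{-1/2}\|\cdot\|_{L^2(B(x_0,r))}$, and $\sqrt t\,\|e^{t\Delta}a_k\|_{L^\infty}$ is bounded uniformly in $k$ and $t$. So $(a_k)$ converges in $\cS'$ to some $a$ with $e^{t\Delta}a\to0$ as $t\to\infty$. This $a$ is the realization of the limit of $(a_k)$ in $U_\alpha$, and the inequality passes to $a$ by Fatou's lemma.
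\end{proof}

\end{document}
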